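\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Identification of latent indices in one-to-one assortative matching models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize identification in two-sided markets where agents sort on additive latent
indices and the data record only the characteristics of matched pairs. This model is known
not to be identified when every variable is normal, and existing results on its
identification require several partners per agent. We show that the normal case is the only
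failure. The index functions are unrestricted, and each error is the sum of a normal variable
with unknown variance and a bounded variable with unknown distribution. Provided that the
support of each observed index has an accumulation point, a single one-to-one market
identifies both index functions up to affine transformations. It also identifies both error
distributions if and only if the two observed indices and the two errors are not all normal.
No exclusion restrictions, transfers, moment conditions, or large supports are needed. In
particular, the model is always identified when the observed indices are bounded. To our
knowledge, these are the first results that recover the unobservables on both sides of this
model from one-to-one matches.
\end{abstract}

\section{Introduction}

We consider a two-sided market in which workers and firms are ranked by the latent indices
\begin{equation}
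V=h(X)+\epsilon,\qquad U=g(Z)+\eta,\label{eq:model}
\end{equation}
where $X$ and $Z$ are observed characteristics of a worker and of a firm, $h$ and $g$ are
unknown functions, and $\epsilon$ and $\eta$ are unobserved. Matching is one-to-one and
positively assortative, so that a worker at quantile $q$ of $V$ is matched with a firm at
quantile $q$ of $U$. The data reveal the joint distribution of $(X,Z)$ across matched pairs.
This is the latent index model of \citet{DA2017}. It covers markets without transfers in which
each side agrees on how to rank the other, as well as markets with transfers and a
supermodular surplus in $(V,U)$, as in \citet{Becker1973}.\footnote{Index models of this kind
are used by \citet{COQ2012} for marriage and by \citet{Agarwal2015} for the medical match.}

Our parameter of interest is the structure $\theta=(h,g,F_\epsilon,F_\eta)$. It determines the
probability that a worker with characteristics $x$ obtains a firm above quantile $q$ of true
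quality,
\begin{equation}
\pi(x,q)\equiv P\left(F_U(U)\geq q\mid X=x\right)=1-F_\epsilon\left(F_V^{-1}(q)-h(x)\right).
\label{eq:pi}
\end{equation}
It also determines how much of each side's heterogeneity is observed, and how sorting would
respond to a change in the distribution of $X$ or $Z$.

The difficulty is that neither latent index is seen. Weak sorting on observables may mean that
$X$ is a poor guide to the quality of workers, or that $Z$ is a poor guide to the quality of
firms, and each agent has just one partner with which to tell the two apart.

The benchmark results are those of \citet{DA2017}. They show that one-to-one data identify the
level sets of $h$ and $g$,\footnote{See \citet{COQ2012} for an earlier result of this type.}
but conclude that the distribution of the latent indices is not identified. If additivity is
given up, the unobservable on one side can be removed without changing the data. If additivity
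is kept, identification still fails in the linear model in which every variable is normal.
They then obtain identification from many-to-one matches, where a second partner serves as a
repeated measurement. Their results leave open whether the normal example is typical of the
additive model (\ref{eq:model}) or exceptional.

Other work on a single market studies different models or uses other variation.
\citet{Menzel2015} shows that, with idiosyncratic tastes and no transfers, one-to-one data
identify only a joint surplus. \citet{HSS2024} separate the two sides of a many-to-one market
by means of exclusion restrictions.\footnote{We do not consider separable models with transfers,
for which see \citet{ChooSiow2006}, the partial identification analysis of
\citet{GualdaniSinha2023}, and the survey by \citet{CNS2026}.}

We show that the normal example is exceptional. Our errors are normal location mixtures with
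an unknown, compactly supported mixing distribution. This class contains the normal errors of
applied work and is dense among all densities. Within it, and under a mild condition that
excludes purely discrete indices, we obtain a complete classification. The functions $h$ and
$g$ are always identified up to affine transformations, and not just monotone ones. The error
distributions are identified if and only if $h(X)$, $g(Z)$, $\epsilon$, and $\eta$ are not all
normal. For errors outside this class we make no claim, and we show by example that some
restriction on the errors is needed.

Our conclusion resembles the results for measurement error without side information in
\citet{Reiersol1950}, \citet{SchennachHu2013}, and \citet{GLL2022}. Those results do not apply
here, for two reasons. They take the scale on which the error is additive as known, whereas $h$
and $g$ are unknown. They also deconvolve a probability distribution, whereas the measure that
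is convolved with the errors in our problem has infinite mass.

Our argument starts by matching indices across two structures that generate the same data. We
pair a value of one structure's index with a value of the other's whenever the two imply the
same sorting. The pairing extends to complex values, where it is a closed analytic curve, and
monotonicity of the sorting pattern forces this curve to be a straight line. Once the indices
are aligned, the two structures describe the same blurred copy of a monotone curve in the
plane. We show that the blur can be moved from one axis to the other only in the normal case.

Section \ref{sec:main} contains the main results: Section \ref{sec:index} identifies the index
functions and Section \ref{sec:errors} the error distributions. Section \ref{sec:examples}
gives examples, and Section \ref{sec:numerical} a numerical illustration. Proofs are in the
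Appendix.

\section{Main results\label{sec:main}}

We give two results. Theorem \ref{thm:index} identifies $h$ and $g$ whatever the distribution
of the observed indices. Theorem \ref{thm:errors} builds on it to describe the identified set
for $\theta$. The characteristics $X$ and $Z$ may take values in arbitrary measurable spaces,
and $h$ and $g$ need only be measurable. We maintain three assumptions.

\begin{assumption}\label{as:model}
(i) The latent indices follow (\ref{eq:model}), with $\epsilon$ independent of $X$ and $\eta$
independent of $Z$. (ii) Matched pairs satisfy $F_V(V)=F_U(U)\equiv Q$, and $(X,\epsilon)$ is
independent of $(Z,\eta)$ given $Q$. (iii) The joint distribution of $(X,Z)$ is observed.
\end{assumption}

Part (ii) says that agents sort on the latent indices and on nothing else.

\begin{assumption}\label{as:errors}
$\epsilon=\sigma N+\xi$ and $\eta=\tau N'+\zeta$, where $\sigma,\tau>0$, $N$ and $N'$ are
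standard normal, $\xi$ is bounded and independent of $N$, and $\zeta$ is bounded and
independent of $N'$.
\end{assumption}

The constants $\sigma$ and $\tau$, the distributions of $\xi$ and $\zeta$, and the bounds on
them are all unknown. Any density can be approximated in $L^1$ by one of this form: truncate
it and add a small normal variable. From now on, a \emph{structure} is any $\theta$ that
satisfies Assumption \ref{as:errors}.

\begin{assumption}\label{as:support}
The supports of $h(X)$ and of $g(Z)$ each have an accumulation point in $\R$.
\end{assumption}

This holds as soon as neither index is purely discrete. We impose it only on the true
structure.

Two structures are \emph{observationally equivalent} if, given the marginal distributions of
$X$ and $Z$, they imply the same joint distribution. The data cannot reveal the origin or the
unit of a latent index, and they do not change if both rankings are reversed. We therefore
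call $\theta_2$ a \emph{version} of $\theta_1$ if, for constants with $cc'>0$,
\[
h_2(X)=c\,h_1(X)+d_1,\quad g_2(Z)=c'g_1(Z)+d_2\ \text{ a.s.},\qquad
\epsilon_2\stackrel{d}{=}c\,\epsilon_1+d_3,\quad \eta_2\stackrel{d}{=}c'\eta_1+d_4 .
\]
A structure is \emph{identified} if every observationally equivalent structure is a version of
it. The sign of $c$ is fixed by knowing one characteristic that is desirable.

By Bayes' rule and Assumption \ref{as:model}, the distribution of $(X,Z)$ has density
$K(h(x),g(z))$ with respect to the product of its marginals, where
\begin{equation}
K(a,b)\equiv\int_0^1\frac{f_\epsilon\left(F_V^{-1}(q)-a\right)}{f_V\left(F_V^{-1}(q)\right)}\,
\frac{f_\eta\left(F_U^{-1}(q)-b\right)}{f_U\left(F_U^{-1}(q)\right)}\,dq.\label{eq:K}
\end{equation}
We refer to $K$ as the \emph{sorting kernel}.

\subsection{Index functions\label{sec:index}}

\begin{thm}\label{thm:index}
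Let $\theta_1$ satisfy Assumptions \ref{as:model}--\ref{as:support}, and let $\theta_2$ be an
observationally equivalent structure. Then there are constants with $cc'>0$ such that
\[
h_2(X)=c\,h_1(X)+d_1\quad\text{and}\quad g_2(Z)=c'g_1(Z)+d_2\quad\text{almost surely.}
\]
\end{thm}

Level sets identify marginal rates of substitution between characteristics, and say nothing
when $X$ is a scalar and $h$ is monotone. Theorem \ref{thm:index} also identifies the curvature
of $h$ and $g$, for example whether the returns to a characteristic are diminishing.

\begin{rem}
The supports of the indices may be bounded or disconnected. The kernel $K$ is analytic, so its
values on a small set determine it everywhere.
\end{rem}

\begin{rem}
Theorem \ref{thm:index} has no exceptional case. The failure in the normal model concerns only
the size of the errors.
\end{rem}

\subsection{Error distributions\label{sec:errors}}

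Call a structure \emph{Gaussian} if $h(X)$, $g(Z)$, $\epsilon$, and $\eta$ are all normal. For
such a structure, define
\[
r_V^2\equiv\frac{\operatorname{Var}h(X)}{\operatorname{Var}V},\qquad
r_U^2\equiv\frac{\operatorname{Var}g(Z)}{\operatorname{Var}U},\qquad r_V,r_U\in(0,1).
\]

\begin{thm}\label{thm:errors}
Let $\theta$ satisfy Assumptions \ref{as:model}--\ref{as:support}.
\begin{enumerate}
\item[(i)] If $\theta$ is not Gaussian, then it is identified.
\item[(ii)] If $\theta$ is Gaussian, then it is not identified. The observationally equivalent
structures are exactly the versions of Gaussian structures with the same $h$ and $g$ and the
same product $r_Vr_U$.
\end{enumerate}
\end{thm}

A departure from normality in any one of the four components is enough to identify the errors
on both sides. The failure in part (ii) is the one found by \citet{DA2017}. What is new there
is that no other structures are observationally equivalent.

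\begin{rem}
In case (i), and with the sign fixed, $\pi(x,q)$ in (\ref{eq:pi}) is identified for every $q$
and almost every $x$. So is the matching in any counterfactual market in which the
distributions of $X$ and $Z$ are reweighted, because it can be computed from (\ref{eq:K}).
\end{rem}

\begin{rem}
The data reveal which case applies. By Theorem \ref{thm:errors}, identification fails if and
only if the identified indices $h(X)$ and $g(Z)$ are jointly normal. Indeed, jointly normal
indices with a correlation in $(0,1)$ are generated by some Gaussian structure, and part (ii)
then shows that the true structure is Gaussian.\footnote{The correlation cannot be negative or
zero, by Lemma \ref{lem:K}(ii) in the Appendix, and it cannot be one, because $(h(X),g(Z))$ has
a density with respect to the product of its marginals.}
\end{rem}

\section{Examples\label{sec:examples}}

We first apply the results to two common specifications. We then show that neither Assumption
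\ref{as:support} nor Assumption \ref{as:errors} can be dropped.

\subsection{Linear indices and normal errors}

Let $h(x)=x\beta$ and $g(z)=z\gamma$, where $X$ and $Z$ have nonsingular variance matrices, and
let $\epsilon$ and $\eta$ be standard normal. Level sets give only the directions of $\beta$
and $\gamma$. Under Assumption \ref{as:support}, Theorem \ref{thm:errors} identifies
$(\beta,\gamma)$, including both magnitudes, up to a common sign, unless $X\beta$ and $Z\gamma$
are both normal. Linearity and normality of the errors are testable, since the structure is
identified without imposing them.

\subsection{Bounded characteristics}

Let $X$ and $Z$ have compact, connected supports in Euclidean spaces, and let $h$ and $g$ be
continuous and not constant on them. The supports of $h(X)$ and $g(Z)$ are then nondegenerate
compact intervals. Assumption \ref{as:support} holds and the structure is not Gaussian. Hence
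$h$, $g$, $F_\epsilon$, and $F_\eta$ are always identified.

\subsection{Binary characteristics}

Let $X,Z\in\{0,1\}$, $h(x)=\beta x$, and $g(z)=\gamma z$, with $\beta,\gamma>0$ and standard
normal errors. Assumption \ref{as:support} fails. Given the marginals, the data consist of the
single number $P(X=1,Z=1)$, which is continuous in $(\beta,\gamma)$. No continuous map from an
open subset of the plane to the line is one-to-one, so some of these non-Gaussian structures
are not identified.

\subsection{Extreme value errors}

Let $(X,Z)$ have density proportional to $e^{-xz}$ on $(1,\infty)^2$, a distribution with
exponential conditionals studied by \citet{ArnoldStrauss1988}. Take $h(x)=\log x$ and
$g(z)=-\log z$. The variable $X(Z-1)$ is standard exponential and independent of $X$. With
$\epsilon=-\log[X(Z-1)]$ and $\eta=0$, we get $V=-\log(Z-1)$, an increasing function of
$U=-\log Z$, so Assumption \ref{as:model} holds. In the same way, $Z(X-1)$ is independent of
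$Z$. With $\epsilon=0$ and $\eta=\log[Z(X-1)]$, we get $U=\log(X-1)$, an increasing function of
$V=\log X$. The same data are thus generated by an extreme value error on either side and no
error on the other. Outside Assumption \ref{as:errors}, normality is not the only source of
failure.

\section{Numerical illustration\label{sec:numerical}}

To see what is at stake, consider a Gaussian structure in which $h(X)$ and $g(Z)$ have
correlation $\varrho=r_Vr_U$. By Theorem \ref{thm:errors}(ii), the identified set for $r_V$ is
$(\varrho,1)$. For a worker whose observed index is one standard deviation above its mean, the
probability of obtaining a firm in the top half is
$\pi(x,1/2)=\Phi\big(r_V/\sqrt{1-r_V^2}\big)$. Table \ref{tab:sets} evaluates these formulas.

\begin{table}[h]
\centering
\begin{tabular}{ccc}
\hline
$\varrho$ & $r_V^2$ & $\pi(x,1/2)$\\
\hline
0.3 & $(0.09,\,1)$ & $(0.62,\,1)$\\
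0.5 & $(0.25,\,1)$ & $(0.72,\,1)$\\
0.7 & $(0.49,\,1)$ & $(0.84,\,1)$\\
\hline
\end{tabular}
\caption{Identified sets in the Gaussian case, to two decimals.\label{tab:sets}}
\end{table}

The sets are wide even when sorting is strong. By Theorem \ref{thm:errors}(i), each is replaced
by a point when one of the four normal distributions is replaced by a non-normal one allowed by
our assumptions. Because this change can be arbitrarily small, we expect estimates to be
imprecise in designs that are close to Gaussian.

\section{Conclusion}

This paper classifies the identified structures in the additive latent index model of
one-to-one matching, for errors that are the sum of a normal and a bounded variable. The index
functions are always identified, and the error distributions are identified in every case but
the Gaussian one. Several partners per agent are therefore not necessary for identification.

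We have not studied estimation. The density $K(h(x),g(z))$ suggests a sieve likelihood. Since
our proofs use analytic continuation, convergence may be slow when the errors are
nonparametric, and many-to-one data should remain valuable for precision. It is an open
question which structures fail to be identified when the errors are entirely unrestricted.

\appendix

\section{Proofs}

Besides basic facts on analytic sets \citep{Chirka1989}, we use the following classical
results.
\begin{itemize}
\item A subharmonic function on a disc that equals $-\infty$ on a line segment equals $-\infty$
everywhere. A continuous function on a disc that is holomorphic off its zero set is
holomorphic (Rad\'o). See \citet[Chapter 3]{Ransford1995}.
\item An entire function of order at most two without zeros is the exponential of a polynomial
of degree at most two (Hadamard). If a sum of two independent variables is normal, then each is
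normal or constant (Cram\'er). See \citet{Lukacs1970}.
\item Let $\Psi$ and $w>0$ be smooth on a compact interval $I$, let $\Psi''<0$ on $I$, and let
$\Psi'(v_0)=0$ at an interior point $v_0$. Laplace's method \citep[Chapter 3]{Olver1974} gives,
as $\lambda\to\infty$,
\begin{equation}
\log\int_I we^{\lambda\Psi}dv=C_\Psi(\lambda)+\log w(v_0)
-\frac{1}{2\lambda}\,\frac{(w'/\Psi'')'}{w}(v_0)+O(\lambda^{-2}),\label{eq:laplace}
\end{equation}
where $C_\Psi(\lambda)$ does not depend on $w$.
\end{itemize}

\subsection{Two lemmas}

Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. Any location mixture $f$ of
$\phi_\sigma$, such as $f_\epsilon$ or $f_V$, is positive on $\R$, vanishes at $\pm\infty$, and
extends to an entire function of order at most two with
\begin{equation}
|f(t+iy)|\leq e^{y^2/(2\sigma^2)}f(t),\qquad t,y\in\R.\label{eq:strip}
\end{equation}
Let $|\xi|\leq L$. Integrating
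$(\log f_\epsilon)'(t)=-\left(t-\E[\xi\mid\epsilon=t]\right)/\sigma^2$ gives, for real
$v,a,a'$,
\begin{equation}
\log\frac{f_\epsilon(v-a')}{f_\epsilon(v-a)}
=\frac{a'-a}{\sigma^2}\Big(v-\frac{a+a'}{2}+\vartheta\Big),\qquad|\vartheta|\leq L.
\label{eq:mlr}
\end{equation}
The same statements hold on the firm side. The matching function
$\psi\equiv F_U^{-1}\circ F_V$ is a real-analytic bijection of $\R$ with $\psi'>0$. Define
\begin{equation}
w(v)\equiv\frac{1}{f_U(\psi(v))}=\frac{\psi'(v)}{f_V(v)}.\label{eq:w}
\end{equation}
The substitution $q=F_V(v)$ in (\ref{eq:K}) gives
\begin{equation}
K(a,b)=\int_\R f_\epsilon(v-a)\,f_\eta(\psi(v)-b)\,w(v)\,dv.\label{eq:K2}
\end{equation}

\begin{lem}\label{lem:K}
Every structure has the following properties, and those obtained by exchanging the two sides.
\begin{enumerate}
\item[(i)] $K$ is positive on $\R^2$ and extends to an entire function on $\C^2$. For real
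$a,b,y$, we have $|K(a,b+iy)|\leq e^{y^2/(2\tau^2)}K(a,b)$.
\item[(ii)] For real $b<b'$, the ratio $K(a,b')/K(a,b)$ tends to $\infty$ as $a\to+\infty$ and
to $0$ as $a\to-\infty$.
\item[(iii)] Let $b$ be real and interior to the convex hull of the support of $g(Z)$. If
$b'\in\C$ and $K(a,b')=K(a,b)$ for all real $a$, then $b'=b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D\subset\C$ be compact. For some $C>0$,
\[
\sup_{a\in D}|f_\epsilon(v-a)|\leq Ce^{-v^2/(2\sigma^2)+C|v|},\qquad
f_V(v)\geq C^{-1}e^{-v^2/(2\sigma^2)-C|v|}.
\]
Hence $\int\sup_{a\in D}|f_\epsilon(v-a)|^2/f_V(v)\,dv<\infty$, and likewise for firms. By the
Cauchy--Schwarz inequality, the integrand in (\ref{eq:K}) is dominated on $D\times D$ by an
integrable function of $q$. So $K$ is entire. The bound follows from (\ref{eq:strip}).

(ii) Let $m(v)=f_\eta(\psi(v)-b)w(v)$. The ratio is the mean of
$f_\eta(\psi(v)-b')/f_\eta(\psi(v)-b)$ under the density proportional to $f_\epsilon(v-a)m(v)$.
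This positive function tends to $\infty$ as $v\to+\infty$, by (\ref{eq:mlr}). Also by
(\ref{eq:mlr}), for $a>0$ the mass of $(-\infty,v_0]$ under that density is at most
\[
e^{-a/\sigma^2}\int_\R f_\epsilon m\,dv\Big/\int_{v_0+2L+1}^\infty f_\epsilon m\,dv,
\]
which tends to zero for every $v_0$. This gives the first limit. For the second, apply the same
argument to the reciprocal ratio as $a\to-\infty$.

(iii) By (i), $K(a,b)\leq e^{(\operatorname{Im}b')^2/(2\tau^2)}K(a,\operatorname{Re}b')$ for
all real $a$. So $\operatorname{Re}b'=b$, by (ii). Put
\[
\Delta(v)=\frac{f_\eta(\psi(v)-b')-f_\eta(\psi(v)-b)}{f_U(\psi(v))}.
\]
Since $g(Z)$ has mass on both sides of $b$, (\ref{eq:mlr}) and Fatou's lemma show that
$f_U(u)/f_\eta(u-b)\to\infty$ as $|u|\to\infty$. With (\ref{eq:strip}), this shows that the
continuous function $\Delta$ vanishes at $\pm\infty$.

By hypothesis, $\int f_\epsilon(v-a)\Delta(v)dv=0$ for all $a$. The function $f_\epsilon$ is a
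Schwartz function whose Fourier transform is entire, and so has isolated zeros. The Fourier
transform of $\Delta$, a tempered distribution, is therefore supported on a discrete set. The
convolution of $\Delta$ with any Schwartz function of compact spectrum has finite spectrum, so
it is a finite sum of terms $v^ke^{i\omega v}$ with $\omega$ real. It vanishes at $\pm\infty$,
so it is zero. Hence $\Delta=0$, that is, $f_\eta(\cdot-b')=f_\eta(\cdot-b)$ on $\R$. Finally,
$\int uf_\eta(u-z)du=z+\E\eta$ for all $z\in\C$, as both sides are entire. So $b'=b$.
\end{proof}

The next lemma is a variant of the scarcity theorem for analytic multifunctions, see
\citet[Chapter 7]{Aupetit1991}. We adapt the proof of that theorem, which uses a subharmonic
diameter.

\begin{lem}\label{lem:curve}
Let $\Gamma\subset\C^2$ be a nonempty closed analytic set of pure dimension one that contains
no horizontal or vertical complex line. Suppose that there are open real intervals $I$ and $I'$
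such that every $z\in I$ has at most one $y$ with $(z,y)\in\Gamma$, and every $y\in I'$ has at
most one $z$ with $(z,y)\in\Gamma$. Then $\Gamma$ is the graph of a M\"obius transformation.
\end{lem}

\begin{proof}
The fibres $\Gamma_z=\{y:(z,y)\in\Gamma\}$ are discrete. Given $z_0\in\C$, choose
$c\notin\Gamma_{z_0}$ and a disc $D$ around $z_0$ such that $y$ is bounded away from $c$ for
all $z\in D$ and $y\in\Gamma_z$. Write $\omega(y)=1/(y-c)$ and define, for $z\in D$,
\[
\delta(z)=\sup_{y_1,y_2\in\Gamma_z}\big|\omega(y_1)\,\omega(y_2)\,
\big(\omega(y_1)-\omega(y_2)\big)\big|,
\]
with $\delta(z)=0$ if the fibre is empty. Thus $\delta(z)=0$ if and only if $\Gamma_z$ has at
most one point. The expression inside the supremum tends to zero when $y_1$ or $y_2$ tends to
infinity. Since $\Gamma$ is closed, $\delta$ is upper semicontinuous, and the supremum is
attained when it is positive.

Let $\delta(z_1)>0$ be attained at $(y_1,y_2)$. By the Weierstrass preparation theorem, near
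$(z_1,y_j)$ the set $\Gamma$ consists of the roots of a monic polynomial in $y$ of degree
$k_j\geq1$. Its coefficients are holomorphic in $z$, and all its roots equal $y_j$ at $z=z_1$.
Take the product of $\omega(y)\omega(y')(\omega(y)-\omega(y'))$ over the $k_1k_2$ pairs of
roots. It is holomorphic in $z$, and its modulus is at most $\delta(z)^{k_1k_2}$, with equality
at $z_1$. So $\log\delta$ satisfies the sub-mean inequality at $z_1$. Hence $\log\delta$ is
subharmonic on $D$ or identically $-\infty$.

It follows that if $\delta$ vanishes on a segment in $D$, then it vanishes on $D$. The set of
points near which all fibres have at most one point is therefore open and closed, and it
contains $I$. So it is $\C$. By the local description above, $\Gamma$ is the graph of a
holomorphic function $G$ on a nonempty open set $O$.

On each disc $D$ as above, extend $1/(G-c)$ by zero off $O$. The extension is continuous
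because $\Gamma$ is closed, so it is holomorphic by Rad\'o's theorem. Thus either $O$ misses
$D$, or $G$ is meromorphic on $D$ with poles at the points of $D\setminus O$. By
connectedness, $G$ is meromorphic on $\C$. Exchanging the coordinates shows that $G$ is
one-to-one on $O$. A meromorphic function on $\C$ that is one-to-one off its poles is a
M\"obius transformation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}

Let $\mathcal S$ be the support of $(h_1(X),h_2(X))$ and $\mathcal T$ the support of
$(g_1(Z),g_2(Z))$. Observational equivalence and continuity of the kernels give
\[
K_1(a,b)=K_2(a',b')\qquad\text{for all }(a,a')\in\mathcal S,\ (b,b')\in\mathcal T.
\]
Define
\[
\Gamma=\left\{(b,b')\in\C^2:K_1(a,b)=K_2(a',b')\text{ for all }(a,a')\in\mathcal S\right\}.
\]
This is a closed analytic set. It contains $\mathcal T$ and is invariant under complex
conjugation.

\medskip\noindent\emph{Step 1: accumulation points.} The first projection of $\mathcal S$ is
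dense in the support of $h_1(X)$, so it has an accumulation point. If $(b,b')$ and
$(\tilde b,b')$ are in $\mathcal T$, then $K_1(\cdot,b)$ and $K_1(\cdot,\tilde b)$ agree on that
projection. They therefore agree everywhere, and $b=\tilde b$ by Lemma \ref{lem:K}(ii). So
points of $\mathcal T$ with distinct first coordinates have distinct second coordinates. The
same holds for $\mathcal S$.

Fix $(a_1,a_1'),(a_2,a_2')\in\mathcal S$ with $a_1\neq a_2$, so that $a_1'\neq a_2'$. At real
points of $\Gamma$,
\begin{equation}
\frac{K_1(a_1,b)}{K_1(a_2,b)}=\frac{K_2(a_1',b')}{K_2(a_2',b')}.\label{eq:ratio}
\end{equation}
By Lemma \ref{lem:K}(ii) with the sides exchanged, each side of (\ref{eq:ratio}) tends to $0$
or $\infty$ as its argument tends to $\pm\infty$. This has two consequences. First, $\Gamma$
contains no horizontal or vertical line. Second, along real points of $\Gamma$, $b'$ is bounded
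whenever $b$ is. By Assumption \ref{as:support}, $\mathcal T$ therefore contains a convergent
sequence $(b_n,b_n')$ in which the $b_n$ are distinct and the $b_n'$ are distinct. The same
holds for $\mathcal S$, so both projections of $\mathcal S$ have accumulation points.

\medskip\noindent\emph{Step 2: the curve.} The isolated points of $\Gamma$, its singular
points, and the points at which its tangent is horizontal or vertical form a closed discrete
set. Choose $n$ such that $(b_n,b_n')$ is outside this set, and such that $b_n$ and $b_n'$ are
interior to the convex hulls of the supports of $g_1(Z)$ and $g_2(Z)$, respectively. Near this
point, $\Gamma$ is the graph of a conformal map $G_0$. By invariance under conjugation, $G_0$
maps a real interval $I$ onto a real interval $I'$. We take them small enough to lie in the
interiors of the two convex hulls.

Let $b\in I$ and $(b,b')\in\Gamma$. Then $K_2(\cdot,b')$ and $K_2(\cdot,G_0(b))$ agree on the
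second projection of $\mathcal S$, and hence everywhere. Lemma \ref{lem:K}(iii) gives
$b'=G_0(b)$. The same argument applies over $I'$. By Lemma \ref{lem:curve}, the one-dimensional
part of $\Gamma$ is the graph of a M\"obius transformation $G$, which is real because it
extends $G_0$. A finite pole of $G$ would be real, and would contradict the boundedness shown
in Step 1. So $G$ is affine and not constant.

\medskip\noindent\emph{Step 3: conclusion.} If $(b,b')\in\mathcal T$, then $(b,G(b))$ is also
in $\Gamma$. So $K_2(\cdot,b')=K_2(\cdot,G(b))$, and $b'=G(b)$ by Lemma \ref{lem:K}(ii). Thus
$g_2(Z)=G(g_1(Z))$ almost surely. By symmetry, $h_2(X)=H(h_1(X))$ almost surely for a
nonconstant affine $H$. Analytic continuation gives
\begin{equation}
K_1(a,b)=K_2(H(a),G(b))\qquad\text{for all }(a,b)\in\R^2.\label{eq:global}
\end{equation}
By Lemma \ref{lem:K}(ii), the slopes of $H$ and $G$ have the same sign.\qed

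\subsection{Proof of Theorem \ref{thm:errors}}

Let $\theta_1=\theta$, and let $\theta_2$ be observationally equivalent to it. By Theorem
\ref{thm:index} and (\ref{eq:global}), we may replace $\theta_2$ by a version such that
$h_2=h_1$, $g_2=g_1$, and $K_1=K_2$ on $\R^2$. We show that either both structures are Gaussian
or their errors differ only by translations. We write $\underline\xi$ and $\overline\xi$ for
the endpoints of the support of $\xi$, and similarly for $\zeta$.

\medskip\noindent\emph{Step 1: removing the common normal components.}\footnote{Cancelling the
noise that two equivalent models share is also the first step in \citet{SchennachHu2013}.}
Let $\sigma=\min_j\sigma_j$ and $\tau=\min_j\tau_j$, and put
\[
\epsilon_j^0=\xi_j+(\sigma_j^2-\sigma^2)^{1/2}N,\qquad
\eta_j^0=\zeta_j+(\tau_j^2-\tau^2)^{1/2}N'.
\]
Let $\nu_j$ be the image of the product measure
$w_j(v)dv\otimes P_{\epsilon_j^0}\otimes P_{\eta_j^0}$ under the map
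$(v,e,e')\mapsto(v-e,\psi_j(v)-e')$. By (\ref{eq:K2}),
\[
K_j(a,b)=\int\phi_\sigma(s-a)\,\phi_\tau(t-b)\,\nu_j(ds,dt).
\]
So the finite measures $\phi_\sigma(s)\phi_\tau(t)\nu_j(ds,dt)$ have the same Laplace
transform, finite everywhere. Hence $\nu_1=\nu_2\equiv\nu$.

If $\sigma_j>\sigma$ or $\tau_j>\tau$, the support of $\nu_j$ is $\R^2$, because $\psi_j$ is
onto. Otherwise its vertical sections are bounded. So either $\sigma_1=\sigma_2$ and
$\tau_1=\tau_2$, or neither structure attains both minima. In the latter case we may label the
structures so that $\sigma_1<\sigma_2$ and $\tau_1>\tau_2$.

\medskip\noindent\emph{Step 2: unequal normal components.} Suppose that
$\sigma_0^2\equiv\sigma_2^2-\sigma_1^2>0$ and $\tau_0^2\equiv\tau_1^2-\tau_2^2>0$. Then $\nu$
has a continuous density $k$, for which each structure gives a formula:
\begin{align}
k(a,b)&=\E\left[w_1(a+\xi_1)\,\phi_{\tau_0}\big(\psi_1(a+\xi_1)-\zeta_1-b\big)\right]
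\label{eq:k1}\\
&=\E\left[\tilde w_2(b+\zeta_2)\,\phi_{\sigma_0}\big(\psi_2^{-1}(b+\zeta_2)-\xi_2-a\big)\right].
\label{eq:k2}
\end{align}
Here $\tilde w_2=1/(f_{V_2}\circ\psi_2^{-1})$, and $\xi_j$ and $\zeta_j$ are taken to be
independent.

By (\ref{eq:k2}), the function
$\log k(a,b)+a^2/(2\sigma_0^2)+b^2/(2\tau_0^2)$ is convex in $a$ for each $b$. Multiply it by
$\tau_0^2/|b|$. By (\ref{eq:k1}), the result converges to
\[
\psi_1(a+\overline\xi_1)-\underline\zeta_1\ \text{ as }b\to+\infty,\qquad
-\psi_1(a+\underline\xi_1)+\overline\zeta_1\ \text{ as }b\to-\infty.
\]
Both limits are convex in $a$. So $\psi_1$ is both convex and concave, say $\psi_1(v)=cv+d$
with $c>0$.

For real $\lambda$, (\ref{eq:k1}) now gives
\[
\int e^{\lambda b}k(a,b)\,db=C_\lambda e^{\lambda ca}W_\lambda(a),\qquad
W_\lambda(a)\equiv\frac{\E\left[w_1(a+\xi_1)e^{\lambda c\xi_1}\right]}{\E\,e^{\lambda c\xi_1}},
\]
for a constant $C_\lambda>0$. By (\ref{eq:k2}), $k(\cdot,b)$ is entire and satisfies
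$|k(a+iy,b)|\leq e^{y^2/(2\sigma_0^2)}k(a,b)$. Therefore $W_\lambda$ extends to an entire
function with
\[
|W_\lambda(a+iy)|\leq e^{y^2/(2\sigma_0^2)}W_\lambda(a)
\leq e^{y^2/(2\sigma_0^2)}\max_{[a+\underline\xi_1,\,a+\overline\xi_1]}w_1 .
\]
This bound does not depend on $\lambda$. As $\lambda\to\infty$,
$W_\lambda(a)\to w_1(a+\overline\xi_1)$ for real $a$. By Montel's theorem, $w_1$ extends to an
entire function.

By (\ref{eq:w}), $w_1(v)f_{U_1}(cv+d)=1$ on $\R$, and hence on $\C$. So $f_{U_1}$ has no zeros,
and Hadamard's theorem shows that $U_1$ is normal. Then $V_1$ is normal, since $\psi_1$ is
affine. By Cram\'er's theorem, $\theta_1$ is Gaussian. Exchanging both the sides and the
structures shows that $\theta_2$ is Gaussian.

\medskip\noindent\emph{Step 3: equal normal components.} From here until Step 7, suppose that
$\sigma_1=\sigma_2$ and $\tau_1=\tau_2$, so that $\epsilon_j^0=\xi_j$ and $\eta_j^0=\zeta_j$.
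The largest $b$ such that $(a,b)$ is in the support of $\nu$ is
$\psi_j(a+\overline\xi_j)-\underline\zeta_j$. So the graphs of $\psi_1$ and $\psi_2$ are
translates of each other.

Reversing both rankings replaces $\psi_j(v)$ by $-\psi_j(-v)$. After doing so in both
structures if necessary, we may assume that $\psi_1$ is affine or that $\psi_1''<0$ somewhere.
Next, translate the errors so that $\overline\xi_j=0$ and $\underline\zeta_j=0$, which does not
change $K_j$ or $\nu$. Then
\[
\psi_1=\psi_2\equiv\psi,\qquad\xi_j\leq0\leq\zeta_j,
\]
and zero is in the supports of $\xi_j$ and $\zeta_j$. Put $M_j(s)=\E e^{s\xi_j}$ and
$L_j(t)=\E e^{-t\zeta_j}$. Under the distributions tilted by $e^{s\xi_j}$ and $e^{-t\zeta_j}$,
the mass outside any neighborhood of zero is exponentially small as $s,t\to\infty$. Steps 4--6
show that $w_2/w_1$ is constant.

\medskip\noindent\emph{Step 4: affine $\psi$.} Let $\psi(v)=cv+d$, and let $\varphi\geq0$ be
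continuous, compactly supported, and not identically zero. As $\lambda\to\infty$,
\[
\frac{\int\varphi(a)e^{\lambda(b-ca-d)}\,\nu(da,db)}{M_j(\lambda c)L_j(\lambda)}
=\frac{\E\left[e^{\lambda c\xi_j}\int\varphi(v-\xi_j)w_j(v)\,dv\right]}{M_j(\lambda c)}
\longrightarrow\int\varphi w_j\,dv .
\]
The numerator on the left does not depend on $j$. So $\int\varphi w_2\big/\int\varphi w_1$ does
not depend on $\varphi$, and $w_2/w_1$ is constant.

\medskip\noindent\emph{Step 5: an expansion for curved $\psi$.} Let $\psi''<0$ on
$I=[v_-,v_+]$. For $c$ in the interior of $\psi'(I)$, let $v_c\in I$ solve $\psi'(v_c)=c$, and
put $\Psi(v)=\psi(v)-cv$. Let $D=\{(a,b):a\leq v_+,\ b\geq\psi(v_-)\}$. Because
$\xi_j\leq0\leq\zeta_j$, the point $(v-\xi_j,\psi(v)-\zeta_j)$ can lie in $D$ only if $v\in I$.
Hence
\[
\int_De^{\lambda(b-ca)}\,\nu(da,db)
=M_j(\lambda c)L_j(\lambda)\int_Iw_j(v)\,e^{\lambda\Psi(v)}\,p_{j\lambda}(v)\,dv,
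\]
where $p_{j\lambda}(v)$ is the tilted probability that $\xi_j\geq v-v_+$ and
$\zeta_j\leq\psi(v)-\psi(v_-)$. This probability is exponentially close to one, uniformly for
$v$ near $v_c$. The remaining values of $v$ contribute an exponentially small fraction of the
integral. So we may drop $p_{j\lambda}$, at the cost of an exponentially small relative error.

The left side does not depend on $j$. Writing $\ell_j=(\log w_j)'$ and applying
(\ref{eq:laplace}), we obtain
\begin{equation}
\log\frac{M_1}{M_2}(\lambda c)+\log\frac{L_1}{L_2}(\lambda)
=R_0(c)+\frac{R_1(c)}{\lambda}+O(\lambda^{-2}),\label{eq:expansion}
\end{equation}
where, with the right sides evaluated at $v_c$,
\[
R_0(c)=\log\frac{w_2}{w_1},\qquad
R_1(c)=-\frac12\left[\Big(\frac{\ell_2-\ell_1}{\psi''}\Big)'
+\frac{\ell_2^2-\ell_1^2}{\psi''}\right].
\]
For $r$ near one, use (\ref{eq:expansion}) at $(\lambda,rc)$ and at $(r\lambda,c)$, and
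subtract. The terms in $M_1/M_2$ cancel, and
\[
\log\frac{L_1}{L_2}(\lambda)-\log\frac{L_1}{L_2}(r\lambda)
=R_0(rc)-R_0(c)+\frac{R_1(rc)-R_1(c)/r}{\lambda}+O(\lambda^{-2}).
\]
The left side does not depend on $c$, so neither coefficient on the right does.
Differentiating the coefficients at $r=1$ shows that $cR_0'(c)$ equals a constant $\kappa$, and
that $cR_1(c)$ is affine in $c$. The first fact says that
\begin{equation}
\ell_2-\ell_1=\kappa\,\psi''/\psi'\label{eq:kappa}
\end{equation}
in the interior of $I$. Substituting this into $R_1$ gives
$cR_1(c)=-\frac{\kappa}{2}\left(\ell_1+\ell_2-\psi''/\psi'\right)(v_c)$. If $\kappa\neq0$, the
second fact therefore says that $\left(\log(w_1w_2/\psi')\right)'=\alpha+\beta\psi'$ for some
constants $\alpha$ and $\beta$. That is, for some $C>0$,
\begin{equation}
w_1(v)\,w_2(v)=C\,\psi'(v)\,e^{\alpha v+\beta\psi(v)}.\label{eq:product}
\end{equation}
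All functions involved are real-analytic. So (\ref{eq:kappa}) holds on $\R$, and so does
(\ref{eq:product}) if $\kappa\neq0$.

\medskip\noindent\emph{Step 6: $\kappa=0$.} Suppose that $\kappa\neq0$, and let
$\chi=\psi^{-1}$. Combining (\ref{eq:product}) with (\ref{eq:w}) gives
\begin{align}
Cf_{V_1}(v)\,f_{U_2}(\psi(v))&=e^{-\alpha v-\beta\psi(v)},\label{eq:a}\\
Ce^{\alpha v}f_{V_1}(v)\,f_{V_2}(v)&=\psi'(v)\,e^{-\beta\psi(v)},\label{eq:b}\\
Ce^{\beta u}f_{U_1}(u)\,f_{U_2}(u)&=\chi'(u)\,e^{-\alpha\chi(u)}.\label{eq:c}
\end{align}
The left side of (\ref{eq:a}) vanishes as $v\to\pm\infty$, so $\alpha v+\beta\psi(v)$ tends to
$+\infty$ at both ends. Hence $\alpha\neq0$ and $\beta\neq0$. Integrating (\ref{eq:b}) and
(\ref{eq:c}) shows that
\[
\Lambda(v)\equiv e^{-\beta\psi(v)}\qquad\text{and}\qquad\Omega(u)\equiv e^{-\alpha\chi(u)}
\]
extend to entire functions. On $\R$ they satisfy
\begin{equation}
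\Omega\left(-\beta^{-1}\log\Lambda(v)\right)=e^{-\alpha v}.\label{eq:compose}
\end{equation}
This identity persists when $\log\Lambda$ is continued along any path that avoids the zeros of
$\Lambda$.

Suppose that $\Lambda$ has a zero of order $m$ at $v_0\in\C$. Choose a local coordinate
$\omega$ at $v_0$ with $\Lambda=\omega^m$. Near $v_0$, the continued logarithm equals
$m\log\omega+2\pi in$ for some integer $n$. Move around $v_0$ until $\arg\omega=-2\pi n/m$, and
then let $|\omega|\to0$. Along this last segment, $\log\Lambda$ is real and tends to $-\infty$.
The argument of $\Omega$ in (\ref{eq:compose}) is then real and tends to $+\infty$ or
$-\infty$. Since $\chi$ maps $\R$ increasingly onto $\R$, the left side of (\ref{eq:compose})
tends to $0$ or $\infty$. The right side tends to $e^{-\alpha v_0}$, which is a contradiction.

So $\Lambda$ has no zeros, and $\psi$ extends to an entire function. By symmetry, so does
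$\chi$. Then $\chi\circ\psi$ is the identity on $\C$, so $\psi$ is entire and one-to-one, and
therefore affine. This contradicts $\psi''<0$ on $I$. Hence $\kappa=0$, and $w_2/w_1$ is
constant by (\ref{eq:kappa}).

\medskip\noindent\emph{Step 7: conclusion.} In the case of Steps 3--6, (\ref{eq:w}) shows that
the densities $f_{V_1}$ and $f_{V_2}$ are proportional, and so equal. Likewise
$f_{U_1}=f_{U_2}$. The characteristic function of $h(X)$ is nonzero near the origin, so those
of $\epsilon_1$ and $\epsilon_2$ agree near the origin. They are entire, so
$\epsilon_1\stackrel{d}{=}\epsilon_2$. Similarly $\eta_1\stackrel{d}{=}\eta_2$. Thus $\theta_2$
is a version of $\theta_1$. In the case of Step 2, both structures are Gaussian. This proves
part (i).

It also shows that any structure equivalent to a Gaussian one is a version of a Gaussian
structure with the same $h$ and $g$. In a Gaussian structure, $h(X)$ and $g(Z)$ are each
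jointly normal with $\Phi^{-1}(Q)$, with correlations $r_V$ and $r_U$, and they are independent
given $Q$. They are therefore jointly normal with correlation $r_Vr_U$. The kernel $K$ is the
ratio of their joint density to the product of their marginal densities. Given $h$ and $g$, it
determines $r_Vr_U$ and is determined by it. Varying the two error variances with this product
held fixed yields equivalent structures that are not versions of $\theta$. This proves part
(ii).\qed

\end{document}
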